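# Every nonamenable group has universal clopen type semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for every countable nonamenable group $G$, every countable conical commutative monoid order-embeds in the clopen type semigroup of a free action of $G$ on the Cantor set. With a theorem of Glasner and Liu, this shows that the clopen version of Tarski's alternative characterizes amenability. We also determine exactly which monoids are type semigroups of free minimal Cantor actions, and we construct free minimal Cantor actions of $F_2$ without dynamical comparison.

## 1. Introduction

All monoids are commutative, $\mathbb N=\{0,1,\dots\}$, and $x\le y$ means that $x+z=y$ for some $z$. An *order-embedding* is an injective homomorphism that reflects $\le$. A monoid is

- *conical* if $x+y=0$ implies $x=y=0$;
- *simple* if it is nonzero and, for all $x$ and all $y\ne0$, we have $x\le ny$ for some $n$;
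- a *refinement monoid* if $\sum_i x_i=\sum_j y_j$ implies $x_i=\sum_j z_{ij}$ and $y_j=\sum_i z_{ij}$ for some $z_{ij}$;
- *almost unperforated* if $(n+1)x\le ny$ implies $x\le y$.

Let $G$ act on a compact zero-dimensional space $X$. The *type semigroup* $S(X,G)$ is generated by symbols $[A]$, for $A\subseteq X$ clopen, subject to $[\emptyset]=0$, $[A\sqcup B]=[A]+[B]$ and $[gA]=[A]$. It is a conical refinement monoid.

The action satisfies *Tarski's alternative* if, for every clopen $A$, either $2[A]\le[A]$ or some homomorphism $S(X,G)\to[0,\infty]$ sends $[A]$ to $1$. A minimal action has *dynamical comparison* if $[A]\le[B]$ whenever $A,B$ are nonempty clopen sets with $\nu(A)<\nu(B)$ for all invariant probability measures $\nu$.

### Previous results

Ara and Exel [AE, Theorem 7.11] proved that every finitely generated conical monoid $M$ order-embeds in some $S(X,F_d)$. Hence Tarski's alternative can fail. The rank $d$ depends on a presentation of $M$, and the action has a global fixed point. The main later results are these.

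- Wehrung [W2, Theorem 4.8.9] realized every countable conical refinement monoid as the type semigroup of an action of some countable group on a locally compact space. There is no freeness conclusion. See also the survey [Ar].
- Boldrini and Prasad [BP] constructed minimal, *topologically* free Cantor actions of $F_\infty$ without dynamical comparison, both with and without invariant measures.
- Bernshteyn, Bowen and Weilacher [BBW, Proposition 6.22] showed that some free Borel actions have Borel type semigroups that are not almost unperforated.
- In the positive direction, Glasner and Liu [GL, Theorem B] proved that every action of a countably infinite amenable group on a compact zero-dimensional space satisfies
$$3x\le 2y\ \Longrightarrow\ x\le y\qquad(x,y\in S(X,G)).\tag{1}$$
For amenable groupoids, see [ET, LMW].

### New results

**Theorem A.** *Let $G$ be any countable nonamenable group and $M$ any countable conical monoid. There are a free action of $G$ on the Cantor set $X$ and an order-embedding $M\to S(X,G)$. Every element of its image is the class of a clopen subset of $X$.*

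The group need not contain $F_2$; it may be a torsion group. Neither hypothesis can be weakened, since type semigroups of Cantor actions are countable and conical, and (1) excludes amenable groups.

Finitely generated commutative monoids are finitely presented (Rédei's theorem), so there are countably many of them. Taking their direct sum in Theorem A gives a single free action of $G$ whose type semigroup contains all the finitely generated conical ones. We also obtain the converse of the Glasner–Liu theorem.

**Corollary B.** *For a countably infinite group $G$, the following are equivalent.*

1. *$G$ is amenable.*
2. *Every free Cantor action of $G$ satisfies the implication (1).*
3. *Every free Cantor action of $G$ satisfies Tarski's alternative.*

Minimality cannot be added to Theorem A, even for $G=F_2\times\mathbb Z$ (Section 7). For free groups we prove the following.

**Theorem C.**

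1. *Let $N$ be a countable simple conical refinement monoid with $N\not\cong\mathbb N$, and let $0\ne u\in N$. There is a free minimal Cantor action of $F_\infty$ with $(S(X,F_\infty),[X])\cong(N,u)$. Conversely, the type semigroup of every minimal Cantor action is such a monoid.*
2. *Let $G$ be a countable nonamenable virtually free group, for example $F_2$. Every finitely generated simple conical monoid order-embeds in $S(X,G)$ for some free minimal Cantor action of $G$.*

**Corollary D.** *Every countable nonamenable virtually free group has free minimal Cantor actions without dynamical comparison. One such action has an invariant probability measure. Another has none and violates Tarski's alternative.*

Compared with [BP], this replaces topological freeness by freeness and $F_\infty$ by $F_2$.

### Method

We present $M$ by a graph of degree at most three. Using expanders, we replace this presentation by one of bounded degree with no short closed walks of the relevant kind. The key step, Lemma 3.3, shows by taking medians that this creates no new equalities or inequalities in $M$. Nonamenability and the Lovász local lemma then let us draw the resulting trees inside $G$.

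The use of auxiliary graphs of large girth is inspired by Marks's determinacy method [M] and the homomorphism graphs of [B+]. Theorem C uses the framework of monoid-valued measures and Baire category from [W2, BP]. Its main new ingredient is Lemma 6.1.

## 2. Preliminaries

A function $f\in C(X,\mathbb N)$ has a class $[f]=\sum_{k\ge1}[\{f\ge k\}]$. The usual description of the type semigroup says that $[f]\le[f']$ if and only if there are finitely many clopen sets $A_i$ and elements $h_i\in G$ with
$$f=\sum_i1_{A_i},\qquad \sum_i1_{h_iA_i}\le f'.\tag{2}$$
Moreover, $[f]=[f']$ if and only if this can be arranged with equality.

We use two results on monoids.

**Tarski's theorem** [Wa, Theorem 9.1]. *For $x$ in a monoid $M$, there is a homomorphism $M\to[0,\infty]$ sending $x$ to $1$ if and only if $(n+1)x\not\le nx$ for all $n$.*

**Wehrung's embedding theorem** [W1]. *Every conical monoid $M$ order-embeds in a conical refinement monoid $N$. If $M$ is simple, then $N$ can be chosen simple.*

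If $M$ is countable, we may take $N$ countable by passing to a countable elementary submonoid containing $M$.

Let $N$ be a countable conical refinement monoid. An *$N$-space* is a compact metrizable zero-dimensional space with a finitely additive $N$-valued measure $\mu$ on its clopen sets, such that:

- $\mu(A)=0$ if and only if $A=\emptyset$;
- if $\mu(A)=x+y$, there is a clopen partition $A=A'\sqcup A''$ with $\mu(A')=x$ and $\mu(A'')=y$.

An *isomorphism* is a measure-preserving homeomorphism. Clopen subsets of $N$-spaces are $N$-spaces. By refinement, so are finite disjoint unions. The integral $\int f\,d\mu=\sum_k k\,\mu(\{f=k\})$ is additive on continuous $\mathbb N$-valued functions.

**Lemma 2.1** (Dobbertin and Vaught; see [D, W2]). *Every $u\in N$ is the total measure of an $N$-space. Two $N$-spaces with the same total measure are isomorphic.*

*Proof.* Assume $u\neq0$. Build an inverse sequence of finite sets with nonzero weights in $N$, starting with one point of weight $u$. The weight of each point is to be the sum of the weights of its preimages. Suppose a subset of an earlier stage has weight $x+y$. By refinement, we can realize this decomposition by splitting each current point above that subset into at most two points. There are countably many such tasks. Perform them all and take the inverse limit.

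Uniqueness follows by back and forth. Given clopen partitions of the two spaces with matching measures, any refinement of one can be copied to the other. ∎

The next lemma is also standard.

**Lemma 2.2.** *Let $Z$ be a second countable, locally compact, zero-dimensional Hausdorff space. Let $\phi:D\to D'$ be a homeomorphism between clopen subsets, without fixed points. Then $Z$ has a partition into three clopen sets $C$, each satisfying $\phi(C\cap D)\cap C=\emptyset$.*

*Proof.* Partition $Z$ into compact open sets $U_1,U_2,\dots$ with $\phi(U_i\cap D)\cap U_i=\emptyset$. Inductively give $z\in U_i$ the least colour in $\{1,2,3\}$ not already given to $\phi(z)$ or $\phi^{-1}(z)$. The colouring is locally constant. ∎

## 3. Blowing up a presentation

A *diagram* $\Pi$ is a countable, locally finite, simple bipartite graph on $E\sqcup R$, with a sign $\varepsilon(e,r)=\pm1$ on each edge. Both signs must occur at each $r\in R$. We call the elements of $E$ *generators* and those of $R$ *relations*. The diagram presents the monoid
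$$M(\Pi)=\Big\langle E\ \Big|\ \sum_{\varepsilon(e,r)=-1}e=\sum_{\varepsilon(e,r)=+1}e\quad(r\in R)\Big\rangle .$$
It is conical because both sides of every relation are nonempty.

For a finitely supported vector $x\in\mathbb N^{(E)}$, write $\bar x$ for its class in $M(\Pi)$. Put $\partial r=\sum_{e\sim r}\varepsilon(e,r)e\in\mathbb Z^{(E)}$. The two sides of a relation have disjoint supports. Therefore $\bar x=\bar y$ if and only if $x$ and $y$ are joined by a finite sequence of *nonnegative* vectors whose successive differences have the form $\pm\partial r$.

**Lemma 3.1.** *Every nonzero countable conical monoid $M$ is isomorphic to $M(\Pi)$ for a diagram with all degrees in $\{1,2,3\}$, in which every nonzero element is represented by a generator.*

*Proof.* Take generators $e_{m,k}$ for $m\in M\setminus\{0\}$ and $k\in\mathbb N$, with relations $e_{m,k}=e_{m,k+1}$. For every pair $m,m'\ne0$, add one relation $e_{m,i}+e_{m',j}=e_{m+m',k}$. Choose the indices so that no generator is used twice among these additional relations. ∎

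Fix such a diagram $\Pi$. Each edge meets at most four others, so there is a proper edge colouring $j(e,r)\in\{1,\dots,5\}$.

### The blow-up

The matrices
$$\alpha=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad \beta=\begin{pmatrix}1&0\\2&1\end{pmatrix}$$
freely generate a subgroup $\Lambda$ of $SL_2(\mathbb Z)$. It acts on $Q=SL_2(\mathbb F_p)$ by right multiplication. By Selberg's theorem (see also [BG, Theorem 1]), the resulting Cayley graphs are expanders. That is, there is $\eta>0$ such that, for all large primes $p$, at least $\eta\min(|U|,|Q\setminus U|)$ edges leave any set $U\subseteq Q$. We use only such primes.

If $|Q|/2\le|U|\le2|Q|/3$, passing to the $1$-neighbourhood of $U$ adds at least $\eta|Q|/12$ points. Fix an integer $L>2/\eta$, and let $B$ be the ball of radius $L$ in $\Lambda$. Then $|U|\ge|Q|/2$ implies $|UB|>2|Q|/3$.

Choose distinct positive words $v_1,\dots,v_5$ of length three in $\alpha,\beta$, and set
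$$T_j=v_j\,\alpha^{L+1}B\,\alpha^{L+1}\,v_j\subseteq\Lambda .$$
Since $T_j^{-1}$ is a two-sided translate of $B$,
$$|U|\ge\tfrac12|Q|\quad\Longrightarrow\quad|UT_j^{-1}|>\tfrac23|Q|.\tag{3}$$

Define a diagram $\Pi_Q$ as follows.

- Its relations are the pairs $(r,q)\in R\times Q$.
- Its generators are the triples $(e,q,t)$ with $e\in E$, $q\in Q$ and $t=(t_r)_{r\sim e}\in\prod_{r\sim e}T_{j(e,r)}$.
- For each $r\sim e$, the generator $(e,q,t)$ is joined to $(r,qt_r)$ with sign $\varepsilon(e,r)$.

Both signs occur at every relation. All degrees are at most
$$\Delta=3|B|^3,$$
which does not depend on $p$.

A walk in a diagram is *admissible* if it never backtracks, and if it enters and leaves each interior relation vertex along edges of opposite signs.

**Lemma 3.2.** *Given $n$, for all sufficiently large $p$ every admissible walk of length at most $2n$ in $\Pi_Q$ has distinct vertices.*

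*Proof.* An admissible walk projects to a non-backtracking walk in $\Pi$. Indeed, distinct neighbours of $(e,q,t)$ lie over distinct relations, and neighbours of $(r,q)$ with opposite signs lie over distinct generators. So consecutive edges of the projected walk have different colours.

Along an admissible walk of length $k\ge1$, the $Q$-coordinate is therefore multiplied by a product $t_1^{\pm1}t_2^{\mp1}\cdots$ of $k$ factors. The exponents alternate, $t_i\in T_{j_i}$, and $j_i\ne j_{i+1}$.

Every element of $T_j$ has reduced form $v_jmv_j$, where $m$ begins and ends with $\alpha$. For $j\neq j'$, at most two pairs of letters cancel in $v_jv_{j'}^{-1}$ or in $v_j^{-1}v_{j'}$. Hence the product is nontrivial in $\Lambda$.

There are finitely many such products with $k\le2n$, and all remain nontrivial modulo a sufficiently large prime. So no admissible walk of length between $1$ and $2n$ is closed. Subwalks of admissible walks are admissible, and the lemma follows. ∎

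For $x\in\mathbb N^{(E)}$, define its lift by $\tilde x(e,q,t)=x(e)$. Summing the relations $(r,q)$ over $q\in Q$ gives the lift of the relation $r$. Thus $x\mapsto\tilde x$ induces a homomorphism $\iota:M(\Pi)\to M(\Pi_Q)$.

**Lemma 3.3 (median lemma).** *The map $\iota$ is an order-embedding.*

*Proof.* Let $\tilde x=z_0,z_1,\dots,z_l$ be nonnegative vectors whose successive differences have the form $\pm\partial(r,q)$. Let $h_k(r,q)\in\mathbb Z$ be the signed number of uses of $(r,q)$ in the first $k$ steps. Then
$$z_k(e,q,t)=x(e)+\sum_{r\sim e}\varepsilon(e,r)\,h_k(r,qt_r).$$
Let $m_k(r)$ be the $\lceil|Q|/2\rceil$-th smallest entry of the list $(h_k(r,q))_{q\in Q}$. At least half the entries are $\le m_k(r)$, and at least half are $\ge m_k(r)$. Put
$$x_k=x+\sum_r m_k(r)\,\partial r .$$
We claim that, for every $e\in E$,
$$\min_{q,t}z_k(e,q,t)\ \le\ x_k(e)\ \le\ \max_{q,t}z_k(e,q,t).\tag{4}$$

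For $r\sim e$, the set
$$U_r=\{q\in Q:\varepsilon(e,r)h_k(r,q)\le\varepsilon(e,r)m_k(r)\}$$
has at least $|Q|/2$ elements. There are at most three such $r$. By (3), the sets $U_rT_{j(e,r)}^{-1}$ have a common point $q$. Choose $t_r\in T_{j(e,r)}$ with $qt_r\in U_r$ for each $r\sim e$. Then $z_k(e,q,t)\le x_k(e)$. Reversing the inequality in the definition of $U_r$ proves the other half of (4).

By (4), each $x_k$ is nonnegative. Passing from $h_k$ to $h_{k+1}$ changes one entry by $1$. This changes at most one median, and by at most $1$. So $x_{k+1}-x_k$ is $0$ or $\pm\partial r$. Since $x_0=x$, we get $\bar x_l=\bar x$.

If $\iota(\bar x)=\iota(\bar y)$, choose the sequence with $z_l=\tilde y$. Then (4) gives $x_l=y$, so $\bar x=\bar y$. If $\iota(\bar y)\le\iota(\bar x)$, choose it with $z_l\ge\tilde y$ coordinatewise. Then (4) gives $x_l\ge y$, so $\bar y\le\bar x$. ∎

## 4. Labelling graphs by a nonamenable group

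Let $G$ be countable and nonamenable. Enumerate it as $g_1=1,g_2,\dots$, and put $G_k=\{g_1,\dots,g_k\}$.

The next lemma is the only use of nonamenability in the proof of Theorem A. The local lemma is applied as in the labelling arguments of [AGHR, O].

**Lemma 4.1.** *For every $\Delta\geq 1$ there is a finite symmetric set $\Sigma\subseteq G$ with the following property. The directed edges of any countable simple graph of degree at most $\Delta$ have labels $\ell(v,v')=\ell(v',v)^{-1}\in\Sigma$ such that*
$$\ell(v_{k-1},v_k)\cdots\ell(v_0,v_1)\notin G_k$$
*for every path $v_0,\dots,v_k$ with distinct vertices and $k\ge1$.*

*Proof.* By Kesten's theorem [K], some finitely supported symmetric probability measure on $G$ has convolution norm less than $1$ on $\ell^2(G)$. Let $\nu$ be a convolution power of it with norm at most $(32\Delta)^{-1}$, and let $\Sigma$ be the support of $\nu$.

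Orient the edges and label them independently according to $\nu$. For a path $P$ of length $k$ with distinct vertices, let $A_P$ be the event that its product lies in $G_k$. Then
$$\Pr(A_P)=\nu^{*k}(G_k)\le k(32\Delta)^{-k}\le(16\Delta)^{-k}.$$

Put $a_P=(8\Delta)^{-k}$. A given edge lies on at most $2k\Delta^{k-1}$ directed paths of length $k$. So the sum of $a_P$ over all paths through that edge is at most $2\sum_k k8^{-k}<1/2$. The corresponding product of the numbers $1-a_P$ is therefore at least $1/2$. Hence
$$a_P\prod_{P'\text{ shares an edge with }P}(1-a_{P'})\ \ge\ (8\Delta)^{-k}2^{-k}\ \ge\ \Pr(A_P).$$
This is the hypothesis of the Lovász local lemma [AS, Lemma 5.1.1]. Thus any finite family of the events $A_P$ can be avoided. Since $\Sigma$ is finite, compactness gives a labelling that avoids them all. ∎

## 5. Proof of Theorem A

We may assume $M\ne0$. Write $M=M(\Pi)$ as in Lemma 3.1. Take $\Delta$ from Section 3 and $\Sigma$ from Lemma 4.1, and put $K=\Sigma\Sigma\subseteq G$.

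A *model* consists of the following data.

- A topological disjoint union $W=\bigsqcup_{e\in E}W_e$ of compact metrizable zero-dimensional spaces.
- For each $r\in R$, an involutive homeomorphism $\theta_r$ of $W_r=\bigcup_{e\sim r}W_e$ that exchanges $\bigcup_{\varepsilon(e,r)=-1}W_e$ and $\bigcup_{\varepsilon(e,r)=+1}W_e$.
- Continuous maps $c_r:W_r\to K$ with $c_r(\theta_rz)=c_r(z)^{-1}$.

A word $w=r_1\cdots r_k$ in the alphabet $R$ is *reduced* if consecutive letters differ. Put $\theta_w=\theta_{r_k}\circ\dots\circ\theta_{r_1}$, on its natural domain. For $z_0$ in that domain and $z_i=\theta_{r_i}z_{i-1}$, put
$$c_w(z_0)=c_{r_k}(z_{k-1})\cdots c_{r_1}(z_0).$$
For the empty word, $\theta_w=\mathrm{id}_W$ and $c_w=1$.

A model is *$n$-good* if
$$\theta_wz\ne z\qquad\text{and}\qquad c_w(z)\notin G_k$$
for every reduced word $w$ of length $k$, $1\le k\le n$, and every $z\in\operatorname{dom}\theta_w$.

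For $x\in\mathbb N^{(E)}$, put $f_x=\sum_e x(e)1_{W_e}$. A *transport* from $x$ to $y$ is a finite list of words $w_i$ and compact open sets $A_i\subseteq\operatorname{dom}\theta_{w_i}$ with
$$f_x=\sum_i1_{A_i},\qquad\sum_i1_{\theta_{w_i}A_i}\le f_y.$$
It is *exact* if equality holds. A model is *faithful* if the existence of a transport from $x$ to $y$ implies $\bar x\le\bar y$, and the existence of an exact one implies $\bar x=\bar y$.

### Step 1. For every $n$ there is a faithful $n$-good model

Choose $Q$ as in Lemma 3.2, and label $\Pi_Q$ as in Lemma 4.1. Order-embed $M(\Pi_Q)$ in a countable conical refinement monoid $N$.

For each generator $e'$ of $\Pi_Q$, choose an $N$-space $V_{e'}$ of total measure $e'$. The two sides of a relation $r'$ of $\Pi_Q$ give $N$-spaces of equal total measure. By Lemma 2.1, some measure-preserving involution $\theta_{r'}$ exchanges them.

Let $W_e$ be the disjoint union of the finitely many $V_{e'}$ with $e'$ over $e$. Let $\theta_r$ be the union of the maps $\theta_{(r,q)}$ for $q\in Q$. Their domains partition $W_r$, because a generator over $e\sim r$ has exactly one neighbour over $r$. If $\theta_{r'}$, with $r'$ over $r$, sends $z\in V_{e'}$ into $V_{e''}$, put
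$$c_r(z)=\ell(r',e'')\,\ell(e',r').$$
This defines a model.

A point in the domain of a reduced word of length $k\le n$ traces an admissible walk of length $2k$ in $\Pi_Q$. The vertices of this walk are distinct, so the point is not fixed. The label product lies outside $G_{2k}\supseteq G_k$. Thus the model is $n$-good.

All the maps $\theta_w$ preserve the $N$-valued measure. Integrating a transport gives $\iota(\bar x)\le\iota(\bar y)$ in $N$, with equality for an exact transport. By Lemma 3.3, the model is faithful.

### Step 2. There is a faithful model that is $n$-good for all $n$

Let $(W^n,\theta^n,c^n)$ be the models from Step 1, and fix a nonprincipal ultrafilter $\omega$. Consider sequences $(A^n)$ of compact open sets with $A^n\subseteq\bigcup_{e\in E_0}W_e^n$, for some finite $E_0$ independent of $n$. Modulo $\omega$, these form a Boolean ring. Each sequence $(\theta^n_r)$ induces an involution $\theta_r$ of the part of this ring below $(W_r^n)$.

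Choose a countable subring that is closed under these involutions and contains:

- the sequences $(W^n_e)$ for $e\in E$;
- the sequences $((c_r^n)^{-1}(g))$ for $r\in R$ and $g\in K$;
- for each nonempty reduced word $w$, the three sequences of colour classes given by Lemma 2.2 for $\theta_w^n$, on the union of its domain and range.

The colour classes exist for all $n\ge|w|$, which suffices.

The Stone space of this subring has the form $W=\bigsqcup_e W_e$, with each $W_e$ compact and metrizable. It carries involutions $\theta_r$. Since $K$ is finite and independent of $n$, it also carries maps $c_r:W_r\to K$. A finite system of Boolean identities involving the $\theta_r$ and compact open subsets of $W$ holds if and only if it holds for their representatives in $\omega$-almost every $W^n$.

The model axioms for each $r$, and the condition $c_w\notin G_{|w|}$ for each $w$, are such systems. The colourings also pass to $W$, and they show that $\theta_w$ has no fixed point when $w$ is nonempty and reduced. So $W$ is a model that is $n$-good for every $n$.

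The assertion that a given finite list is a transport, or an exact transport, is again a finite system of Boolean identities. A transport in $W$ therefore gives one of the same kind in some $W^n$. Hence $W$ is faithful.

### Step 3. A free action on a locally compact space

We globalize this model, as in [Ab]. On $G\times W$, declare $(g,z)\sim(h,z')$ if
$$z'=\theta_wz\quad\text{and}\quad h^{-1}g=c_w(z)\quad\text{for some reduced word }w.$$
This is an equivalence relation, since deleting a subword $rr$ changes neither the endpoint nor the label product. The saturation of an open set is open.

The relation is also closed. Fix $g,h\in G$ and $e\in E$, and write $h^{-1}g=g_m$. By goodness, only words of length less than $m$ can relate a point of $\{g\}\times W_e$ to a point of $\{h\}\times W$. By local finiteness of $\Pi$, only finitely many of these words are defined somewhere on $W_e$. Each contributes a compact set of pairs.

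It follows that $Y=(G\times W)/\!\sim$ is Hausdorff. Since $c_w\ne1$ for nonempty reduced $w$, each $\{g\}\times W$ embeds in $Y$ as an open set. Thus $Y$ is second countable, locally compact and zero-dimensional.

Let $G$ act by left multiplication on the first coordinate, and identify $W$ with the image of $\{1\}\times W$. For $z,z'\in W$,
$$gz=z'\iff z'=\theta_wz\ \text{ and }\ g=c_w(z)\ \text{ for some reduced }w.\tag{5}$$
If $gz=z$, then $w$ must be empty, so $g=1$. As $Y=GW$, the action is free.

### Step 4. A free compactification

For each $g\ne1$, apply Lemma 2.2 to the action of $g$ on $Y$. Let $\mathcal B$ be the countable $G$-invariant Boolean algebra of clopen subsets of $Y$ generated by these colour classes and all compact open sets. Let $X_0$ be its Stone space.

The elements of $\mathcal B$ below a compact open set $U$ are exactly the clopen subsets of $U$. So $Y$ is an open invariant subset of $X_0$. For $g\ne1$, every point of $X_0$ lies in a clopen set $C$ with $gC\cap C=\emptyset$. Hence the action on $X_0$ is free.

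By (5), each $\theta_r$ is given piecewise by elements of $G$. So $\bar x\mapsto[f_x]$ is a well-defined homomorphism $M\to S(X_0,G)$.

Suppose $[f_x]\le[f_y]$, and choose $A_i$ and $h_i$ as in (2). Both $A_i$ and $h_iA_i$ are compact open subsets of $W$. By (5) and compactness, $A_i$ splits into finitely many compact open sets, on each of which $h_i$ agrees with some $\theta_w$. This gives a transport from $x$ to $y$, so $\bar x\le\bar y$. Likewise, $[f_x]=[f_y]$ gives an exact transport, so $\bar x=\bar y$. The homomorphism is therefore an order-embedding. By Lemma 3.1, it sends every nonzero element to some $[W_e]$.

Finally, let $X=X_0\times\{0,1\}^{\mathbb N}$, with the trivial action on the second factor. This is a free Cantor action. The projection to $X_0$ has a continuous equivariant section, so the pullback $S(X_0,G)\to S(X,G)$ has a left inverse. It is therefore an order-embedding. This proves Theorem A. ∎

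### Proof of Corollary B

Condition 1 implies condition 2 by [GL, Theorem B].

Assume condition 2, and suppose no homomorphism to $[0,\infty]$ sends $x=[A]$ to $1$. By Tarski's theorem, $(n+1)x\le nx$ for some $n$. Hence $kx\le nx$ for all $k$. If $2^m\ge n$, then $3^m(2x)\le2^mx$. Applying (1) a total of $m$ times gives $2x\le x$. This proves condition 3.

If $G$ is nonamenable, apply Theorem A to $\langle x\mid2x=3x\rangle=\{0,x,2x\}$. We obtain a clopen set $A$ with $2[A]=3[A]$ and $2[A]\not\le[A]$. So condition 3 fails. ∎

## 6. Free minimal actions

Let $N\not\cong\mathbb N$ be a countable simple conical refinement monoid. Let $(X,\mu)$ be an $N$-space of total measure $u\ne0$.

Call a nonzero element an *atom* if it is not a sum of two nonzero elements. If $N$ had an atom $x$, simplicity and refinement would give $N=\mathbb Nx$. Refining an equality $mx=nx$ would give $m=n$, so $N\cong\mathbb N$. Thus $N$ has no atoms. Consequently $X$ has no isolated points and is a Cantor set.

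Simplicity, refinement and Lemma 2.1 give the following fact.

> $(*)$ If $V\subseteq X$ is nonempty and clopen, every clopen set has a finite clopen partition into sets isomorphic to clopen subsets of $V$.

Let $H$ be the group of automorphisms of $(X,\mu)$. It is a closed subgroup of $\operatorname{Homeo}(X)$, hence Polish. The subgroups $H_{\mathcal P}$ preserving each cell of a finite clopen partition $\mathcal P$ form a neighbourhood basis at the identity. Any two disjoint clopen sets of equal measure are exchanged by an involution in $H$ supported on their union.

**Lemma 6.1.** *Let $\phi:P\to P'$ be an isomorphism between clopen subsets of $X$. There is $\sigma\in H$, supported in $P$, such that $\phi\sigma$ has no fixed point in $P$.*

*Proof.* Assume $P\ne\emptyset$. If $\phi$ is the identity, first compose it with a nontrivial involution supported in $P$; one exists by $(*)$. We may thus choose a nonempty clopen $V\subseteq P$ with $V\cap\phi V=\emptyset$.

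Use $(*)$ to partition $P\setminus(V\cup\phi V)$ into clopen sets $Y_1,\dots,Y_k$ isomorphic to subsets of $V$. Put $U_i=Y_i\cap\phi^{-1}(Y_i)$. No point of $V\cup\phi V$ is fixed by $\phi$, so all fixed points lie in $\bigcup_i U_i$.

Let $\tau_i\in H$ exchange $U_i$ with a clopen subset of $V$ and fix everything else. These subsets of $V$ may overlap. Put $\sigma=\tau_1\cdots\tau_k$. There are three cases for $z\in P$.

- If $z\in U_i$, then $\sigma z\in V\cup\bigcup_{j<i}U_j$. So $\phi\sigma z\in\phi V\cup\bigcup_{j<i}Y_j$, which is disjoint from $U_i$.
- If $z\in V$, then $\sigma z\in V\cup\bigcup_jU_j$. So $\phi\sigma z\in\phi V\cup\bigcup_jY_j$, which is disjoint from $V$.
- Otherwise, $\phi\sigma z=\phi z\ne z$. ∎

**Lemma 6.2.** *The group $H$ contains a minimal homeomorphism.*

*Proof.* We cut and stack, as in [HPS]. A *castle* is a partition of $X$ into finitely many towers of nonempty clopen levels, with an isomorphism from each non-top level to the next. Its *base* and *roof* are the unions of the bottom and top levels. They have equal measure. The castle defines an isomorphism from the complement of its roof to the complement of its base. Start with a castle consisting of two towers of height one.

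Suppose a castle has tower bases $B_1,\dots,B_m$, with $m\ge2$. Repeated use of $(*)$ gives pairwise isomorphic nonempty clopen sets $V_i\subseteq B_i$. Cut each $B_i\setminus V_i$ into pieces isomorphic to subsets of $V_1$. We obtain finitely many isomorphisms $\psi_\lambda$, with clopen domains $D_\lambda\subseteq V_1$, whose ranges partition the $B_i$. Among them is a map $V_1\to V_i$ for each $i$.

Let $Z$ be a cell of the partition of $V_1$ generated by the $D_\lambda$. The subtowers over the sets $\psi_\lambda(Z)$, for $Z\subseteq D_\lambda$, all have levels of measure $\mu(Z)$. Stack them into one tower, beginning with the one based in $V_1$ and ending with the one based in $V_2$. Do this for every $Z$.

The new partial map extends the old one, and each new tower passes through every old tower. The new base lies in one old bottom level, and the new roof lies in one old top level. Now cut the new towers vertically so that there are at least two and their levels have diameter as small as we wish.

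Iterate, with diameters tending to zero. The roofs decrease to a point $z^+$ and the bases to a point $z^-$. Let $a$ be the union of the partial maps, extended by $a(z^+)=z^-$. It is a bijection sending each roof onto the corresponding base, so it is a homeomorphism.

Each clopen set either contains or misses all sufficiently late roofs, so $a$ preserves $\mu$. Every orbit runs through a whole tower of each castle. It therefore meets every level of the preceding castle. Thus $a$ is minimal. ∎

Fix such an $a$. It has no periodic points. For $1\le d\le\infty$, a tuple $(b_i)\in H^d$ defines a minimal action of the free group $F_{d+1}$ on the generators $a,b_1,b_2,\dots$.

**Lemma 6.3.** *The tuples that define free actions form a dense $G_\delta$ subset of $H^d$.*

*Proof.* For $w\ne1$, the set $O_w$ of tuples for which $w$ has no fixed point is open. We prove that it is dense, by induction on the length of $w$. The lemma then follows from Baire's theorem.

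The set $O_w$ depends only on the conjugacy class of $w$. It is all of $H^d$ when $w$ is a nontrivial power of $a$. So we may assume that $w=s_n\cdots s_1$ is reduced and that $s_1=b_i^{\pm1}$ for some $i$.

Let $O\subseteq H^d$ be nonempty and open. By induction, $O$ contains a tuple for which no proper nonempty subword of $w$ has a fixed point. Choose a finite clopen partition $\mathcal U$ such that, for each $U\in\mathcal U$, the sets
$$U_0=U,\qquad U_j=s_j\cdots s_1U\quad(1\le j<n)$$
are pairwise disjoint. Shrink $O$ so that this holds throughout $O$. It suffices to show, for each $U\in\mathcal U$, that the open condition "$w$ has no fixed point in $U$" is dense in $O$.

Take a tuple in $O$ and a clopen partition $\mathcal P$ refining $\mathcal U$. Apply Lemma 6.1 to $w|_P$ for each cell $P\subseteq U$ of $\mathcal P$. This gives $\sigma\in H_{\mathcal P}$, supported in $U$, such that $w\sigma$ has no fixed point in $U$.

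Modify $b_i$ so that $s_1$ is replaced by $s_1\sigma$. This changes $s_1$ only on $U_0$, and $s_1^{-1}$ only on $U_1$. When $w$ is evaluated on $U$, the letter $s_j$ with $j\ge2$ is applied on $U_{j-1}$. This set misses $U_0$. If $s_j=s_1^{-1}$, then $j\ge3$, so it also misses $U_1$. Hence the new value of $w$ on $U$ is $w\sigma$. Taking $\mathcal P$ fine makes the modification arbitrarily small. ∎

### Proof of Theorem C

We first record an observation.

> $(**)$ If $f,f'\in C(X,\mathbb N)$ have the same integral, then $f=\sum_j1_{A_j}$ and $f'=\sum_j1_{A'_j}$ for finitely many clopen pairs with $A_j\cap A_j'=\emptyset$ and $\mu(A_j)=\mu(A_j')$.

To see this, write $f$ and $f'$ as sums of indicators, refine the equality of integrals, and split the sets accordingly. This gives pairs of equal measure. By Lemmas 2.1 and 6.1, each pair is related by an isomorphism without fixed points. Cut its domain into clopen pieces disjoint from their images.

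**Part 1.** Take $d=\infty$. For disjoint clopen sets $A,A'$ of equal measure, the condition "$b_iA=A'$ for some $i$" is open and dense in $H^\infty$. There are countably many such pairs. By Lemma 6.3, some tuple satisfies all these conditions and defines a free minimal action.

Integration gives a homomorphism $S(X,F_\infty)\to N$ sending $[X]$ to $u$. It is injective by $(**)$. It is surjective because every element of $N$ is a finite sum of elements $\le u$, and each of these is the measure of a clopen set.

Conversely, the type semigroup of a minimal Cantor action is a countable conical refinement monoid. It is simple because finitely many translates of any nonempty clopen set cover $X$. It has no atoms because every nonempty clopen set can be split. So it is not $\mathbb N$.

**Part 2.** Let $M$ be simple and conical, with generators $m_1,\dots,m_k$. Order-embed it in a countable simple conical refinement monoid $N$. If $N\cong\mathbb N$, replace $N$ by $\mathbb Q_{\ge0}$. Take an $N$-space $X=C_1\sqcup\dots\sqcup C_k$ with $\mu(C_i)=m_i$.

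By Rédei's theorem, $M$ has a finite presentation on these generators. Apply $(**)$ to each defining relation. This gives finitely many pairs $(A_j,A'_j)$, $1\le j\le d_0$. For any $d\ge\max(d_0,1)$, the conditions $b_jA_j=A_j'$ define a nonempty open subset of $H^d$. By Lemma 6.3, it contains a tuple defining a free minimal action of $F=F_{d+1}$.

For this action, $m_i\mapsto[C_i]$ defines a homomorphism $M\to S(X,F)$. Its composition with integration is the order-embedding $M\to N$. So it is itself an order-embedding.

A countable nonamenable virtually free group $G$ has finite-index free subgroups of arbitrarily large, possibly infinite, rank. We may therefore take $F$ of finite index in $G$. The induced action on $G\times_FX$ is a free minimal Cantor action. It contains $X$ as a clopen set, and $gX\cap X=\emptyset$ for $g\notin F$. By (2), the map $S(X,F)\to S(G\times_FX,G)$ is an order-embedding. ∎

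### Proof of Corollary D

In Part 2, the generators of $M$ are represented by clopen sets.

First take $M=\{0,2,3,4,\dots\}\subseteq\mathbb N$, generated by $2$ and $3$. We get nonempty clopen sets $A,B$ with $3[A]=2[B]$ and $[A]\not\le[B]$. Also $(n+1)[A]\not\le n[A]$ for all $n$. Tarski's theorem gives an invariant finitely additive measure on clopen sets with value $1$ on $A$. It is finite by minimality, so there is an invariant Borel probability measure. Every such measure $\nu$ has full support and satisfies $\nu(A)=\frac23\nu(B)<\nu(B)$. Thus comparison fails.

Next take $M=\langle x\mid2x=3x\rangle$. We get a nonempty clopen set $A$ with $2[A]=3[A]$ and $2[A]\not\le[A]$. Tarski's alternative fails, and by minimality there is no invariant probability measure. Split $A$ into nonempty clopen sets $A'$ and $A''$. Comparison would give $[A]\le[A']$ and $[A]\le[A'']$, hence $2[A]\le[A]$. So comparison fails here too. ∎

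## 7. Minimality cannot be added to Theorem A

The following rounding argument is in the spirit of Naryshkin's work on group extensions [N]. We include it only to show that Theorem A is sharp in this respect.

**Proposition 7.1.** *If $G$ has a central element $t$ of infinite order, then every free minimal Cantor action of $G$ has an almost unperforated type semigroup.*

*Proof.* Suppose $(n+1)[f]\le n[f']$ with $f\ne0$. By minimality, $[X]\le m[f]$ for some $m$. With $k=nm$, we get $k[f]+[X]\le k[f']$. By (2), there are a finite set $D\subseteq G$ and locally constant functions $\phi_g\ge0$, $g\in D$, with
$$\sum_g\phi_g=f+\frac1k,\qquad\sum_g\phi_g\circ g^{-1}\le f'.$$

Put $L=3k|D|$. Since $t$ has no periodic points, the clopen Rokhlin lemma gives a clopen set $Z$ that meets every $t$-orbit and has return times between $L$ and $2L$. For $z\in Z$, let $I_z$ be the orbit segment from $z$ up to, but excluding, its next return. For $z,z'\in Z$, put
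$$\Phi(z,z')=\sum_{g\in D}\ \sum_{y\in I_z,\ gy\in I_{z'}}\phi_g(y).$$

Since $t$ is central, $gI_z$ is a $t$-orbit segment of length at most $2L$. It meets at most three of the segments $I_{z'}$. So for each $z$, at most $3|D|=L/k$ of the numbers $\Phi(z,z')$ are nonzero. Consequently
$$\sum_{z'}\lfloor\Phi(z,z')\rfloor\ge\sum_{y\in I_z}f(y),\qquad \sum_z\lfloor\Phi(z,z')\rfloor\le\sum_{y\in I_{z'}}f'(y).$$
The right-hand sides, as functions on $Z$, have classes $[f]$ and $[f']$.

For $h\in G$, let $\Theta_h(z)=\lfloor\Phi(z,hz)\rfloor$ on $Z\cap h^{-1}Z$, and $\Theta_h=0$ elsewhere. By freeness, these functions are locally constant and only finitely many are nonzero. Therefore
$$[f]\le\sum_h[\Theta_h]=\sum_h[\Theta_h\circ h^{-1}]\le[f'].\qquad∎$$

We do not know whether the exact realization in Part 1 of Theorem C holds with $F_2$ in place of $F_\infty$.
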